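\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{\textsf{A short proof of the cubic bound for\\
conjugacy search in Miller's groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Min}{\operatorname{Min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Borovik, Myasnikov and Remeslennikov proved that the Conjugacy Search
Problem in a Miller group is solvable in cubic time whenever one of
the two inputs lies outside a certain strongly negligible normal
subgroup. We give a short proof of their theorem. In the main case
the algorithm runs through the cyclic permutations of an input word
and, for each of them, finds a single integer exponent by trial.
\end{abstract}

\tableofcontents

\section{Introduction}

This note deals with the Conjugacy Search Problem in Miller's groups:
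given two words, decide whether they represent conjugate elements
and, if they do, produce a conjugator. To every finite presentation
of a group $H$, Miller \cite{Miller} attached a semidirect product
$G(H)=P\rtimes L$ of two finitely generated free groups. Its
Conjugacy Problem is undecidable as soon as the Word Problem of $H$
is.

Borovik, Myasnikov and Remeslennikov \cite{BMR} showed that all the
difficulty lies in the subgroup $P$, which they call the \emph{Strong
Black Hole}. Their main theorem \cite[Theorem~4.9]{BMR} solves the
Conjugacy Search Problem in cubic time when one of the inputs lies
outside $P$, and a short count shows that $P$ is strongly negligible.
Later Gillis \cite{Gillis} analysed the pairs inside $P$, relying on
\cite{BMR} for the other pairs. Diekert, Myasnikov and Wei{\ss}
\cite{DMW} found strongly generic algorithms for other
HNN-extensions. We know of no second proof of the cubic bound.

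The proof in \cite{BMR} computes cyclically reduced normal forms,
refines Collins' conjugacy criterion into a four-part criterion for
$G(H)$, and arrives at an equation $a^lb^l=d$ in a free group with an
unknown integer $l$. This equation is treated by a case analysis of
cancellations, and its degenerate instances by a further induction on
the normal form. We prove the same theorem (Theorem~\ref{th:main})
with two observations in place of these steps.
\begin{itemize}
\item No reduction procedure is needed. The path that an input word
traces in the Bass--Serre tree already contains a full period of the
axis. So the cyclic permutations of the \emph{unreduced} word supply
all the conjugates that have to be examined
(Section~\ref{sec:criterion}).
\item No formula for $l$ is needed. Comparing all syllables at once
gives a system of equations in $l$. Either the system does not depend
on $l$, or one of its equations leaves linearly many values to try,
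and at most one of them survives (Section~\ref{sec:equations}).
\end{itemize}

Several ingredients come from earlier work. The two decompositions of
$G(H)$ are Miller's. Theorem~\ref{th:criterion} is a version of
Collins' criterion \cite{Collins}, obtained by the usual argument
with axes. Lemma~\ref{le:overlap} is the classical periodicity
argument of Fine and Wilf \cite{FW}, in a weak form. The passage to a
cyclic centralizer in $L$, the resulting exponent equation, the
uniqueness of its solution and the relevance of bounded cancellation
all appear in \cite{BMR}. Systems with one equation per syllable are
also used in \cite{DMW,Gillis}. No result of \cite{BMR} is assumed
below: we quote only textbook facts about trees and free groups.

\section{HNN-extensions and free groups}

\subsection{Preliminaries}

We write $g^x=x^{-1}gx$. Prefixes of a word include the empty word
and the word itself. Running times are counted on a multitape Turing
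machine or on a random access machine, and constants may depend on
the presentation of the group.

Let $G=\langle K,q\mid q^{-1}Aq=B\rangle$ be an HNN-extension. It
acts without inversions on its Bass--Serre tree
\cite[\S I.5]{Serre}, whose vertices are the cosets $xK$ and whose
edges are the cosets $xA$; the edge $xA$ joins $xK$ to $xqK$. Denote
the vertex $K$ by $o$, and the edge $A$, which joins $o$ to $qo$, by
$E$. Their stabilizers are $K$ and $A$. The edges at $o$ are $hE$ and
$hq^{-1}E$ with $h\in K$, and their stabilizers are $hAh^{-1}$ and
$hBh^{-1}$.

Put $\ell(g)=\operatorname{dist}(o,go)$, so that $g$ moves the vertex
$xo$ by the distance $\ell(g^x)$. Let $\tau(g)=\min_{x\in G}\ell(g^x)$,
and let $\Min(g)$ be the set of vertices that $g$ moves by exactly
$\tau(g)$. Thus $\tau(g)=0$ if and only if $g$ is conjugate into $K$.
We use the following standard result \cite[\S I.6.4]{Serre}.

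\begin{theorem}\label{th:tree}
If $\tau(g)>0$, then $\Min(g)$ spans a line, the \emph{axis} of $g$,
along which $g$ translates by $\tau(g)$. For every $g$, the geodesic
$[o,go]$ contains the segment $[y,gy]$, where $y$ is the vertex of
$\Min(g)$ nearest to $o$.
\end{theorem}

In a free group, $|x|$ denotes reduced length. Recall from
\cite[\S I.2]{LS} that roots are unique, that $|x^l|\geqslant |l|$
for $x\neq1$, and that the centralizer of $u\ne1$ is generated by the
maximal root $r$ of $u$, where $|r|\leqslant|u|$. For words of length
at most $N$ one can find this root, decide conjugacy, and find a
conjugator of length $O(N)$ in time $O(N^2)$, by trying all prefixes
and all cyclic permutations of the cyclically reduced words.

\subsection{The Conjugacy criterion}\label{sec:criterion}

Words in this subsection are written in $q$ and generators of $K$.

\begin{lemma}\label{le:prefix}
Let the word $w$ represent $g\in G$.
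\begin{enumerate}
\item[{\rm (i)}] $\ell(g^p)=\tau(g)$ for some prefix $p$ of $w$.
\item[{\rm (ii)}] If $\tau(g)>0$, then every edge of the axis of $g$
has the form $g^jpE$, where $j\in\mathbb Z$ and $p$ is a prefix of
$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ runs through the prefixes of $w$, the vertex $po$ traces a
path from $o$ to $go$. A letter from $K$ does not move it. A letter
$q^{\pm1}$ moves it across an edge $pE$, where $p$ is the prefix
ending just before the letter $q$ or just after the letter $q^{-1}$.
The path contains the geodesic $[o,go]$, hence the segment $[y,gy]$
of Theorem~\ref{th:tree}. Since $y\in\Min(g)$, we get (i). If
$\tau(g)>0$, the translates of $[y,gy]$ by powers of $g$ cover the
axis, and we get (ii).
\end{proof}

\begin{theorem}\label{th:criterion}
Let $g,g'\in G$, and let the word $w'$ represent $g'$.
\begin{enumerate}
\item[{\rm (i)}] If $g,g'\in K$ are conjugate in $G$ but not in $K$,
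then each of them is conjugate in $K$ to an element of $A\cup B$.
\item[{\rm (ii)}] Suppose that $\tau(g)>0$ and that the axis of $g$
contains $E$. Then $g$ and $g'$ are conjugate if and only if
$g^z=(g')^p$ for some $z\in A$ and some prefix $p$ of $w'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $g'=g^x$. Then $g$ fixes the distinct vertices $o$ and $xo$,
so it fixes an edge at $o$. By symmetry, so does $g'$.

(ii) Sufficiency is clear. If $g'=g^x$, then $x^{-1}E$ lies on the
axis of $g'$, so $x^{-1}E=(g')^jpE$ by Lemma~\ref{le:prefix}. Hence
$z=x(g')^jp$ fixes $E$, that is, $z\in A$, and $g^z=(g')^p$.
\end{proof}

\subsection{Exponent equations in a free group}\label{sec:equations}

\begin{lemma}\label{le:overlap}
If elements $x,y$ of a free group do not commute, then for every
$l\in\mathbb Z$ each common prefix of the reduced words $x^l$ and
$y^l$ is shorter than $|x|+|y|$. Consequently
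\[
|x^l|+|y^l|\leqslant |x^{-l}y^l|+2(|x|+|y|).
\]
\end{lemma}

\begin{proof}
We may assume that $l>0$. Write $x=ax_0a^{-1}$ and $y=by_0b^{-1}$
without cancellation, with $x_0,y_0$ cyclically reduced and, by
symmetry, $|a|\geqslant|b|$. Left multiplication by $x$ takes the
prefix of length $j\geqslant|a|$ of the infinite word
$ax_0x_0\cdots$ to its prefix of length $j+|x_0|$. The same holds for
$y$ and $by_0y_0\cdots$, with the increment $|y_0|$.

Suppose that $x^l$ and $y^l$ have a common prefix of length
$|x|+|y|$. Its last $|a|$ letters contain whatever it includes of the
tails $a^{-1}$ and $b^{-1}$. Deleting them shows that the two
infinite words have a common prefix $W$ of length
$|a|+|x_0|+|y_0|$, and $W$ begins with $a$. Then $xya=W=yxa$, so $x$
and $y$ commute, a contradiction.
\end{proof}

\begin{lemma}\label{le:system}
Consider a system of at most $M$ equations
\[
x_i^{-l}\,y_i^{\,l}=h_i
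\]
in one unknown $l\in\mathbb Z$, where $x_i,y_i,h_i$ are elements of
length at most $M$ in a fixed free group. In time $O(M^2)$ one can
decide whether it has a solution and, if so, find one with
$|l|\leqslant5M$.
\end{lemma}

\begin{proof}
Consider one equation $x^{-l}y^l=h$. If $x$ and $y$ commute, replace
the pair $(x,y)$ by $(1,x^{-1}y)$; this does not change the left-hand
side. Now every solution satisfies
\begin{equation}\label{eq:bound}
|x^l|\leqslant5M,\qquad |y^l|\leqslant5M .
\end{equation}
Indeed, in the commuting case $x=1$ and $y^l=h$, and otherwise
Lemma~\ref{le:overlap} applies. So a given value $|l|\leqslant5M$ can
be tested in time $O(M)$: write out the reduced words $x^l$ and $y^l$
from the cyclic reductions of $x$ and $y$, reject as soon as one of
them exceeds $5M$ letters, and otherwise compare $x^{-l}y^l$ with
$h$.

If $x\neq y$, then one of $x,y$ is nontrivial, and (\ref{eq:bound})
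gives $|l|\leqslant5M$. In this case there is at most one solution,
since two solutions $l\ne l'$ would give $x^{l'-l}=y^{l'-l}$, whence
$x=y$.

We turn to the system. If $x_i=y_i$ for all $i$, it does not depend
on $l$, and we test $l=0$. Otherwise we pick an equation with
$x_i\ne y_i$ and test all values $|l|\leqslant5M$ on it. At most one
value passes, and we test it on the other equations. Altogether we
make $O(M)$ tests.
\end{proof}

\section{Miller's construction}

Let $H=\langle s_1,\dots,s_n\mid R_1,\dots,R_m\rangle$. The
\emph{Miller group} $G=G(H)$ has the \emph{standard generators}
\[
q,\quad s_1,\dots,s_n,\quad t_1,\dots,t_m,\quad d_1,\dots,d_n
\]
and the relations
\[
t_i^{-1}qt_i=qR_i,\qquad d_j^{-1}qd_j=s_j^{-1}qs_j,\qquad
[t_i,s_j]=[d_k,s_j]=1
\]
for all $i,j,k$. Consider the free groups
\[
F=F(s_1,\dots,s_n),\qquad P=F*\langle q\rangle,\qquad
L=F(t_1,\dots,t_m,d_1,\dots,d_n).
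\]
The relations say that each generator of $L$ acts on $P$ by an
automorphism fixing $F$ pointwise. Hence $G=P\rtimes L$, and $G$
contains $K=L\times F$. Let $\pi\colon G\to L$ be the projection.

Define homomorphisms $\alpha_1,\alpha_{-1}\colon L\to F$ by
\[
\alpha_1(t_i)=1,\qquad \alpha_{-1}(t_i)=R_i^{-1},\qquad
\alpha_1(d_j)=\alpha_{-1}(d_j)=s_j^{-1}.
\]
Then
\begin{equation}\label{eq:action}
v^{-1}q^ev=\alpha_e(v)\,q^e\,\alpha_{-e}(v)^{-1}
\qquad (v\in L,\ e=\pm1).
\end{equation}
For a generator $v$ this restates a defining relation, and it passes
to products and inverses because $L$ commutes with $F$. An equivalent
form of (\ref{eq:action}) is
\begin{equation}\label{eq:hnn}
q^{-1}\,v\alpha_1(v)\,q=v\alpha_{-1}(v).
\end{equation}
Both maps $v\mapsto v\alpha_e(v)$ are embeddings of $L$ into $K$.
Thus the presentation of $G$ is also that of an HNN-extension of $K$
with stable letter $q$ and associated subgroups
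\[
A=\{v\alpha_1(v)\mid v\in L\},\qquad
B=\{v\alpha_{-1}(v)\mid v\in L\}.
\]

\medskip\noindent
\textsc{Convention:} The presentation of $H$ is fixed. Inputs and
outputs of algorithms are words in the standard generators and their
inverses, and inputs need not be reduced in any sense.

\subsection{Normal forms}

Since $G=P\rtimes L$, each $g\in G$ has a unique \emph{normal form}
\begin{equation}\label{eq:nf}
g=u\,f_0\,q^{e_1}f_1\cdots q^{e_k}f_k,
\qquad u=\pi(g),\quad f_i\in F,\quad e_i=\pm1,
\end{equation}
in which the part after $u$ is a reduced word in $P$. We call the
$f_i$ the \emph{syllables} of $g$. The path traced by this word in
the tree never backtracks, because $q^{e_i}f_iq^{e_{i+1}}$ does not
lie in $P\cap K=F$. Hence $\ell(g)=k$.

Note that when (\ref{eq:action}) is substituted, with one and the
same $v$, for all the letters $q^{\pm1}$ in (\ref{eq:nf}), none of
them cancels: a syllable standing between $q^e$ and $q^{-e}$ is
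merely conjugated, and so stays nontrivial.

\begin{lemma}\label{le:nf}
The normal form of a word of length $N$ can be computed in time
$O(N^2)$. In it $|u|\leqslant N$, $k\leqslant N$, and every syllable
has length $O(N)$.
\end{lemma}

\begin{proof}
Move all letters of $L$ to the left. This replaces each $q^e$ by the
right-hand side of (\ref{eq:action}), where $v$ is the product of the
letters of $L$ that stood to its right. The new word has length
$O(N^2)$, and free reduction finishes the computation. The bounds on
$|u|$ and $k$ are clear.

To bound the syllables, multiply a normal form on the right by one
letter. A letter of $F$ changes $|f_k|$ by one. A letter $q^{\pm1}$
creates or deletes a trivial last syllable. A letter of $L$, by
(\ref{eq:action}) and the preceding remark, multiplies each syllable
on both sides by words of bounded length. So each letter increases
the greatest syllable length by at most a constant.
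\end{proof}

\subsection{Conjugation by elements of $A$}

\begin{lemma}\label{le:A}
Let $g\notin P$ and $g'\in G$ be given by words of length at most
$N$. In time $O(N^2)$ one can decide whether $g^z=g'$ for some
$z\in A$ and, if so, find such a $z$.
\end{lemma}

\begin{proof}
If $\pi(g)$ and $\pi(g')$ are not conjugate in $L$, there is no such
$z$. Otherwise find $v\in L$ of length $O(N)$ with
$\pi(g)^v=\pi(g')$, and replace $g$ by its conjugate by
$v\alpha_1(v)\in A$. The words still have length $O(N)$, and now
$\pi(g)=\pi(g')=u\neq1$. Find a generator $r$ of the centralizer of
$u$ in $L$. If $g^z=g'$, then $\pi(z)$ commutes with $u$. So the only
candidates in $A$ are
\[
z=r^l\alpha_1(r)^l,\qquad l\in\mathbb Z .
\]

Compute the normal form (\ref{eq:nf}) of $g$, and put $e_0=-1$ and
$e_{k+1}=1$. Both $r$ and $\alpha_1(r)$ commute with $u$. By
(\ref{eq:action}), the normal form of $g^z$ is therefore obtained
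from that of $g$ by the substitutions
\[
f_i\ \longmapsto\ x_i^{-l}f_i\,y_i^{\,l},\qquad
x_i=\alpha_{-e_i}(r),\quad y_i=\alpha_{e_{i+1}}(r)
\qquad(0\leqslant i\leqslant k).
\]
Hence $g^z=g'$ if and only if the normal form of $g'$ has the same
sequence $e_1,\dots,e_k$ and its syllables $f_i'$ satisfy
\[
x_i^{-l}\,(f_iy_if_i^{-1})^l=f_i'f_i^{-1}
\qquad(0\leqslant i\leqslant k).
\]
By Lemma~\ref{le:nf}, this is a system of $O(N)$ equations with
coefficients of length $O(N)$, and it can be written down in time
$O(N^2)$. Lemma~\ref{le:system} solves it in time $O(N^2)$. As
$|l|=O(N)$, the word $z$ can be written out within the same time.
\end{proof}

\subsection{Conjugacy search in $G(H)$}

In \cite{BMR} an element is called \emph{weakly regular} if it is
cyclically reduced and lies outside $P$. Only the second condition is
needed here.

\begin{theorem}\label{th:main}
Let $H$ be a finitely presented group. Given words $w,w'$ of total
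length $N$ that represent elements $g\in G(H)\smallsetminus P$ and
$g'\in G(H)$, one can decide in time $O(N^3)$ whether $g$ and $g'$
are conjugate and, if they are, find a conjugator.
\end{theorem}

\begin{proof}
For every prefix $p$ of $w$ compute $\ell(g^p)$ and $\ell(g^{pq})$ by
Lemma~\ref{le:nf}. This takes time $O(N^3)$. By
Lemma~\ref{le:prefix}(i), the least of the numbers $\ell(g^p)$ is
$\tau(g)$. Below we replace $g$ and $g'$ by explicit conjugates of
length $O(N)$. This preserves the condition $g\notin P$, and a
conjugator for the new pair yields one for the original pair.

\paragraph{Case 1: $\tau(g)>0$.}
By Lemma~\ref{le:prefix}(ii), the axis of $g$ contains an edge $pE$
for some prefix $p$ of $w$. We recognize such a prefix by the
equalities $\ell(g^p)=\ell(g^{pq})=\tau(g)$. Replace $g$ by $g^p$, so
that its axis contains $E$. By Theorem~\ref{th:criterion}(ii), it
remains to apply Lemma~\ref{le:A} to the pair $g$, $(g')^{p'}$ for
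each prefix $p'$ of $w'$. There are at most $N+1$ prefixes, and each
costs $O(N^2)$.

\paragraph{Case 2: $\tau(g)=0$.}
Compute $\tau(g')$ in the same way. If it is positive, $g$ and $g'$
are not conjugate. Otherwise, conjugating by prefixes and taking
normal forms, we may assume that $g$ and $g'$ are elements of $K$ of
length $O(N)$. Put $u=\pi(g)$. We claim that $g$ and $g'$ are
conjugate in $G$ if and only if either they are conjugate in $K$, or
each of them is conjugate in $K$ to one of the two elements
\[
u\alpha_1(u),\qquad u\alpha_{-1}(u).
\]
The condition is sufficient because $q$ conjugates the first element
to the second, by (\ref{eq:hnn}). Conversely, let $g$ and $g'$ be
conjugate in $G$ but not in $K$. By Theorem~\ref{th:criterion}(i),
each of them is conjugate in $K$ to an element $v\alpha_e(v)$.
Applying $\pi$, we see that $v$ is conjugate to $u$ in $L$. Since
$v\mapsto v\alpha_e(v)$ is a homomorphism from $L$ to $K$, the
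element $v\alpha_e(v)$ is conjugate in $K$ to $u\alpha_e(u)$. This
proves the claim.

So five conjugacy tests in $K=L\times F$ settle the question. They
are done in the two free factors separately, take time $O(N^2)$, and
supply a conjugator when there is one.
\end{proof}

\section{The size of the Strong Black Hole}

For completeness we reproduce the count from \cite[Theorem~5.1]{BMR},
which shows that Theorem~\ref{th:main} covers almost all elements. As
in that count, the \emph{size} of $g=uf$, where $u\in L$ and
$f\in P$, is $|u|+|f|$.

\begin{theorem}
Let $m>1$ and $k\geqslant1$. Among the elements of $G(H)$ of size
$k$, the proportion lying in $P$ is less than
$\bigl(\frac{n+1}{n+m}\bigr)^k$. Thus $P$ is strongly negligible,
that is, this proportion decays exponentially in $k$.
\end{theorem}

\begin{proof}
The group $P$ has $(2n+2)(2n+1)^{k-1}$ elements of size $k$, while
$L$ alone has $(2n+2m)(2n+2m-1)^{k-1}$. It remains to note that
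$\frac{2n+1}{2n+2m-1}<\frac{n+1}{n+m}<1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMR}
A.~V. Borovik, A.~G. Myasnikov and V.~N. Remeslennikov,
\emph{Generic complexity of the conjugacy problem in HNN-extensions
and algorithmic stratification of Miller's groups},
Internat. J. Algebra Comput. \textbf{17} (2007), no.~5--6.
Theorem numbers refer to arXiv:0903.3754.

\bibitem{Collins}
D.~J. Collins, \emph{Recursively enumerable degrees and the conjugacy
problem}, Acta Math. \textbf{122} (1969), 115--160.

\bibitem{DMW}
V. Diekert, A.~G. Myasnikov and A. Wei{\ss}, \emph{Amenability of
Schreier graphs and strongly generic algorithms for the conjugacy
problem}, arXiv:1501.05579.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic
functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Gillis}
C. Gillis, \emph{Conjugacy in Miller's groups}, arXiv:2401.08869.

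\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{Miller}
C.~F. Miller III, \emph{On Group-Theoretic Decision Problems and
Their Classification}, Ann. of Math. Studies 68, Princeton University
Press, 1971.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
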